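\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\Gamma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Halg}{H^{0}_{\mathrm{alg}}}

\begin{document}

\title[The Koecher principle for subvarieties]{The Koecher principle for subvarieties of Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Koecher principle for every Hodge generic subvariety of dimension $>g$ in a Siegel modular variety of genus $g$:
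meromorphic functions on it are rational, and modular forms of a given weight are algebraic and form a finite-dimensional space.
No condition is imposed on the way the subvariety meets the boundary.
The proof includes an algebraic characterization of pseudoconcave quasi-projective manifolds.
We also show that the maximal dimension of a closed affine or Stein subvariety of a Siegel modular variety is $g$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let ${\D}$ be the Siegel space of genus $g>1$, let ${\G}$ be a neat subgroup of finite index in ${\rm Sp}(2g,{\Z})$, and put $X={\D}/{\G}$.
Although $X$ is not compact, its function theory resembles that of a projective variety.
Koecher \cite{Koe} proved that Siegel modular forms require no growth condition at the cusps.
Andreotti and Grauert \cite{AG} proved that $X$ is pseudoconcave, which forces its meromorphic functions to be algebraic.
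These results were extended to other locally symmetric varieties in \cite{BB} and \cite{Bo}.

We ask which closed subvarieties $V\subset X$ inherit this behavior.
The extension theorems of Hartogs and Levi give an answer when the boundary of $V$ in the Satake compactification has codimension $\geq 2$.
This is automatic only if $\dim V\geq g(g-1)/2+2$.
In every smaller positive dimension there are subvarieties whose boundary is a divisor,
for instance general complete intersections through a given subvariety of the boundary.
The principle can then fail: the locus of products of an elliptic curve and an abelian $(g-1)$-fold carries the $j$-function.
So some genericity has to be assumed.

Recall that a point of $X$ is \textit{Hodge generic} if it lies on no proper special subvariety,
and that an irreducible subvariety is Hodge generic if it contains such a point.
For these subvarieties we replace the quadratic bound by a linear one.

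\begin{theorem}\label{thm: main}
Let $U$ be a smooth connected quasi-projective variety with a proper, generically finite morphism $U\to X$ whose image is Hodge generic.
If $\dim U>g$, then $U$ is pseudoconcave.
\end{theorem}

Here pseudoconcavity is meant in the sense of Andreotti (see \S \ref{ssec: Andreotti}).
The theorem applies to a resolution of any Hodge generic subvariety of dimension $>g$, and also to its alterations.
It yields the Koecher principle in the following form.

\begin{corollary}\label{cor: Koecher}
Let $U$ be as in Theorem \ref{thm: main}.

(1) Every meromorphic function on $U$ is rational.

(2) The holomorphic sections of an algebraic vector bundle on $U$ are algebraic and form a finite-dimensional space.
In particular, this holds for vector-valued modular forms of any weight on $U$, and holomorphic functions on $U$ are constant.

(3) Every holomorphic map from $U$ to a quasi-projective variety is algebraic.
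\end{corollary}

Note that (2) gives meromorphy along the boundary. We do not claim that there are no poles.
The bound $\dim U>g$ is optimal for $g=2$ (Example \ref{ex: g=2}). We do not know whether it is optimal for larger $g$.

A weaker statement holds with no genericity assumption, and it is optimal in every genus.

\begin{theorem}\label{thm: Stein}
The maximal dimension of a closed Stein analytic subvariety of $X$ is $g$.
The same is true for closed affine subvarieties and for closed quasi-affine subvarieties.
\end{theorem}

The opposite question, on compact subvarieties, was studied by Keel and Sadun \cite{KS} and
settled by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}.
In particular, by \cite{GMST}, a Hodge generic subvariety of dimension $\geq g$ is never compact.
Thus the variety $U$ in Theorem \ref{thm: main} always has a boundary.

The proof of Theorem \ref{thm: main} has two parts.
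The first is a bound for the number of \textit{algebraic} sections of line bundles on $U$.
Along each toroidal boundary divisor the Hodge bundle has a trivial quotient, so its top Chern class $\lambda_g$ does not see the poles of a section.
On the other hand, $\lambda_g$ is represented by a semipositive form.
The Ax--Schanuel theorem of Mok, Pila and Tsimerman \cite{MPT} shows that this form is nonzero on $U$.
This use of Ax--Schanuel goes back to the work on the Betti map in \cite{ACZ} and \cite{Ga}; see also \cite{ES} and \cite{GMST}.
We need more, namely that the directions controlled by this form generate the tangent bundle of $U$ under Lie brackets.
A subelliptic Poincar\'e inequality then bounds the vanishing order of sections.

The second part passes from algebraic to holomorphic objects, and is valid for any quasi-projective manifold.

\begin{theorem}\label{thm: criterion}
Let $Y$ be a smooth connected projective variety of dimension $d\geq 2$, $D$ a simple normal crossing divisor on $Y$, and $A$ a very ample divisor.
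Then $U=Y-D$ is pseudoconcave if and only if
\begin{equation}\label{eqn: growth}
\dim {\Halg}(U, mA)=O(m^{d}) \qquad (m\to\infty).
\end{equation}
\end{theorem}

The necessity of \eqref{eqn: growth} is the classical estimate of Siegel and Andreotti.
For surfaces, the sufficiency can be deduced from Grauert's contraction theorem \cite{Gr}.
In higher dimension we do not contract the boundary.
Instead, we use the orthogonality estimate of Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP}
to find a blow-up on which a concave exhaustion function can be written down.

In \S \ref{sec: Hodge} we collect the properties of $\lambda_g$ that are needed.
The statement on Lie brackets is proved in \S \ref{sec: distribution}, and \eqref{eqn: growth} is deduced from it in \S \ref{sec: sections}.
In \S \ref{sec: concave} we prove Theorem \ref{thm: criterion} and complete the proof of Theorem \ref{thm: main}.
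Theorem \ref{thm: Stein} is proved in \S \ref{sec: Stein} by a separate argument from reduction theory.

All varieties are over ${\C}$.
We write ${\Halg}$ for the space of algebraic sections, and normalize $dd^c=(i/2\pi)\partial\bar\partial$.
We abbreviate ``simple normal crossing'' to SNC.

\section{The top Chern class of the Hodge bundle}\label{sec: Hodge}

This section fixes the notation and recalls two known facts about $\lambda_g$:
it is represented by a semipositive form, and it vanishes on the boundary.

\subsection{Siegel space}\label{ssec: Siegel}

Let $(\cdot,\cdot)$ be the standard symplectic form on ${\Z}^{2g}$.
A point $x\in{\D}$ is a Lagrangian subspace ${\E}_x\subset{\C}^{2g}$ on which $i(\cdot,\bar{\cdot})$ is positive-definite.
These subspaces form the Hodge bundle ${\E}$, with the Hodge metric $i(\cdot,\bar\cdot)$.
A tangent vector $\xi\in T_x{\D}$ is a linear map
\begin{equation*}
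\xi\colon {\E}_x\to {\C}^{2g}/{\E}_x\simeq{\E}_x^{\vee}
\end{equation*}
such that $(\xi(v),w)$ is symmetric in $v,w\in{\E}_x$.

For a subspace $S\subset{\E}_x$ of dimension $k$ we put
\begin{equation*}
{\D}_S=\{\, y\in{\D} \mid S\subset{\E}_y \,\}.
\end{equation*}
This is a copy of the Siegel space of genus $g-k$, cut out from ${\D}$ by an algebraic subvariety of the Lagrangian Grassmannian.
Its codimension is $kg-k(k-1)/2$. This equals $g$ for $k=1$ and $2g-1$ for $k=2$.

\subsection{The Chern form}\label{ssec: Chern}

Let $e_1,\dots,e_g$ be an orthonormal basis of ${\E}_x$.
For $v\in{\E}_x$ we define cotangent vectors $\alpha_1(v),\dots,\alpha_g(v)$ at $x$ by
\begin{equation*}
\alpha_a(v)(\xi)=(\xi(v),e_a).
\end{equation*}
Their common kernel consists of the vectors $\xi$ with $\xi(v)=0$.
We denote by $c_k({\E})$ the Chern forms of the Hodge metric. The form $c_1({\E})$ is K\"ahler.

\begin{lemma}\label{lem: Chern form}
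Let $\gamma$ be the standard Gaussian probability measure on ${\E}_x$. Then
\begin{equation*}
c_g({\E})_x=\int_{{\E}_x}\;\bigwedge_{a=1}^{g}\Bigl(\frac{i}{2\pi}\,\alpha_a(v)\wedge\overline{\alpha_a(v)}\Bigr)\,d\gamma(v).
\end{equation*}
\end{lemma}

\begin{proof}
Put $\theta_{ac}=\alpha_a(e_c)$.
By Griffiths' formula, the curvature matrix of ${\E}$ is, up to transposition,
$R_{ab}=\sum_c\theta_{ac}\wedge\bar\theta_{bc}$.
We have $\alpha_a(v)=\sum_c v_c\theta_{ac}$, and Wick's formula gives
\begin{equation*}
\int\bigwedge_a \alpha_a(v)\wedge\overline{\alpha_a(v)}\,d\gamma(v)
=\sum_{\sigma\in\mathfrak{S}_g}\;\sum_{c_1,\dots,c_g}\;\bigwedge_a\theta_{ac_a}\wedge\bar\theta_{ac_{\sigma(a)}}.
\end{equation*}
Permuting the barred factors turns the $\sigma$-term into ${\rm sgn}(\sigma)\bigwedge_aR_{a\sigma^{-1}(a)}$.
Hence the sum is $\det(R_{ab})$.
\end{proof}

\subsection{Vanishing on the boundary}\label{ssec: boundary}

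Let $X^{\Sigma}$ be a smooth projective toroidal compactification of $X$ with SNC boundary (\cite{AMRT}).
We use the letter ${\E}$ also for the canonical extension of the Hodge bundle (\cite{Mu}), and write $\lambda_k$ for its Chern classes.
The next lemma is known; see \cite{CMOP}.
We recall a proof based on the description of ${\E}$ near the boundary in \cite[\S 2.5 and \S 3.2]{Ma}.

\begin{lemma}\label{lem: boundary}
The class $\lambda_g$ restricts to zero on each irreducible component $\Delta$ of $X^{\Sigma}-X$.
\end{lemma}

\begin{proof}
The divisor $\Delta$ corresponds to a ray $\sigma$ spanned by a positive-definite element of ${\rm Sym}^2I$,
for some isotropic subspace $I\neq0$ of ${\Q}^{2g}$.
The stabilizer of $\sigma$ in ${\G}$ acts on $I$ through a finite group, and hence trivially because ${\G}$ is neat.

Fix $0\neq e\in I$ and consider the homomorphism $(\cdot,e)\colon{\E}\to\mathcal{O}_{\D}$.
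The divisor $\Delta$ is covered by the $\sigma$-divisors in the partial compactifications at the cusps $J\supset I$.
On such a chart, the canonical extension is trivialized by pairing with a rational Lagrangian subspace containing $J$.
Therefore $(\cdot,e)$ extends to a surjection there.
The $\sigma$-divisors are glued by elements of the stabilizer of $\sigma$, which fix $e$.
We obtain a surjection ${\E}|_{\Delta}\to\mathcal{O}_{\Delta}$, and the assertion follows.
\end{proof}

From here to the end of \S \ref{sec: sections}, we let $U\to X$ be as in Theorem \ref{thm: main} and put $d=\dim U>g$.
We choose a smooth projective compactification $Y$ of $U$ with SNC boundary $D$ such that $U\to X$ extends to $Y\to X^{\Sigma}$.
Since $U\to X$ is proper, $D$ is mapped into $X^{\Sigma}-X$.
Pullbacks from $X^{\Sigma}$ are suppressed in the notation. We put
\begin{equation*}
\Theta=c_g({\E})\wedge c_1({\E})^{d-g-1},\qquad \beta=\lambda_g\lambda_1^{d-g-1}.
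\end{equation*}
By Lemma \ref{lem: Chern form}, $\Theta$ is a semipositive $(d-1,d-1)$-form on $U$, while $\beta$ is a curve class on $Y$.

\begin{proposition}\label{prop: mass}
Let $L$ be a line bundle on $Y$, and let $Z\subset U$ be the zero divisor of a nonzero section in ${\Halg}(U,L)$. Then
\begin{equation*}
\int_Z\Theta=\beta\cdot L.
\end{equation*}
\end{proposition}

\begin{proof}
Integrals of Chern forms of the Hodge metric compute the Chern numbers of the canonical extension
(\cite{Mu}; see \cite[\S 5]{Kol} for an arbitrary base).
Applying this to log resolutions of the components of the closure $\bar Z\subset Y$, we get $\int_Z\Theta=\beta\cdot\bar Z$.
The class of $\bar Z$ differs from that of $L$ by a divisor supported on $D$.
By Lemma \ref{lem: boundary}, such a divisor has degree $0$ on $\beta$.
\end{proof}

\section{A bracket generating distribution}\label{sec: distribution}

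We do not know that $\Theta$ is strictly positive at any point of $U$.
In this section we identify the directions that it controls, and prove that they satisfy H\"ormander's condition.

Let $N\subset U$ be a connected open set on which $U\to X$ lifts to an embedding $N\hookrightarrow{\D}$.
We will replace $N$ by smaller open sets several times.
The points of $U$ that are not Hodge generic lie in a countable union of proper subvarieties, so Hodge generic points are dense in $N$.

\subsection{Intersections with Siegel subspaces}\label{ssec: AS}

Let $q\colon{\D}\to X$ be the projection.
The Ax--Schanuel theorem \cite[Theorem 1.1]{MPT} states the following.
If $W\subset{\D}\times X$ is an algebraic subvariety, and $R$ is an irreducible component of the intersection of $W$ with the graph of $q$
such that $\dim R>\dim W-\dim X$, then the image of $R$ in $X$ lies in a proper weakly special subvariety.

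\begin{lemma}\label{lem: AS}
Let $x\in N$ be Hodge generic and $S\subset{\E}_x$ be a subspace. Then
\begin{equation*}
\dim_x(N\cap{\D}_S)\leq\max(0,\ d-{\rm codim}\,{\D}_S).
\end{equation*}
\end{lemma}

\begin{proof}
Let $V$ be the image of $U$ in $X$, and take $W={\D}_S\times V$.
If the inequality fails, then $q(x)$ lies on a proper weakly special subvariety of positive dimension.
A weakly special subvariety is a fiber of a product decomposition of a special subvariety, up to finite covers.
The only special subvariety through $q(x)$ is $X$, whose adjoint group is simple. This is a contradiction.
\end{proof}

For $x\in N$ and $v\in{\E}_x$ we consider the linear map
\begin{equation*}
\varphi_{x,v}\colon T_xN\to{\C}^{2g}/{\E}_x,\qquad \xi\mapsto\xi(v).
\end{equation*}
We call the pair $(x,v)$ \textit{regular} if $\varphi_{x,v}$ is surjective.
Let $p\colon M\to N$ be the total space of ${\E}|_N$. It has dimension $d+g$ and carries the tautological map
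\begin{equation*}
j\colon M\to{\C}^{2g},\qquad (x,v)\mapsto v.
\end{equation*}
At $(x,v)$, the differential $dj$ maps the vertical tangent space identically onto ${\E}_x$, and induces $\varphi_{x,v}$ on the quotients.
Hence $j$ is a submersion exactly at the regular pairs, and $dp$ maps $\Ker dj$ isomorphically onto $\Ker\varphi_{x,v}$.

\begin{lemma}\label{lem: regular}
The regular pairs form a dense open subset of $M$.
\end{lemma}

\begin{proof}
The locus where $dj$ has maximal rank is open and dense. So it contains a pair $(x,v)$ with $x$ Hodge generic and $v\neq0$.
The fiber $j^{-1}(v)$ is $N\cap{\D}_{{\C}v}$, which has dimension $\leq d-g$ at $x$ by Lemma \ref{lem: AS}.
Thus the maximal rank is $2g$.
\end{proof}

\subsection{H\"ormander's condition}\label{ssec: Hormander}

We define
\begin{equation*}
{\K}_x=\sum_{v\colon (x,v)\ \textrm{regular}}\Ker\varphi_{x,v}\quad\subset T_xN.
\end{equation*}
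Choose a point where $\dim{\K}_x$ is maximal, and finitely many vectors $v$ whose kernels span ${\K}_x$ there.
Extending these vectors to local holomorphic sections of ${\E}$, we see that ${\K}$ is a holomorphic subbundle of $TN$ near this point.
After shrinking $N$, we may therefore assume that ${\K}$ has a holomorphic frame $\xi_1,\dots,\xi_k$.

Let $\mathcal{F}_x\subset T_xN$ be the span of the values at $x$ of the $\xi_l$ and all their iterated brackets.
Shrinking $N$ again, we may assume that $\dim\mathcal{F}_x$ is constant. Then $\mathcal{F}$ is an involutive holomorphic subbundle of $TN$.

\begin{proposition}\label{prop: bracket}
We have $\mathcal{F}=TN$.
\end{proposition}

\begin{proof}
Suppose not. By the Frobenius theorem, after shrinking $N$,
there is a holomorphic function $F$ on $N$ such that $dF$ is nowhere zero and annihilates ${\K}$.
At regular pairs, $d(F\circ p)$ annihilates $\Ker dj$.
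Hence on a small open set $M'$ of regular pairs we can write
\begin{equation*}
F\circ p=\Phi\circ j
\end{equation*}
with $\Phi$ holomorphic on the open set $j(M')\subset{\C}^{2g}$.
Define $w(v)\in{\C}^{2g}$ by $d\Phi_v=(w(v),\cdot)$. Note that $w(v)\neq0$, and that $w(v)$ depends only on $v$.

Since $F\circ p$ is constant on the fibers of $p$, we have $(w(v),{\E}_x)=0$ for $(x,v)\in M'$.
As ${\E}_x$ is Lagrangian, this means
\begin{equation}\label{eqn: second vector}
w(v)\in{\E}_x\qquad\textrm{for all }(x,v)\in M'.
\end{equation}

Take $(x,v)\in M'$ with $x$ Hodge generic, and let $S$ be the span of $v$ and $w(v)$.
The fiber of $j|_{M'}$ through $(x,v)$ has dimension $d-g$, and $p$ embeds it in $N\cap{\D}_S$ by \eqref{eqn: second vector}.
Since $d>g>1$, we have
\begin{equation*}
d-g>\max(0,\ d-(2g-1)).
\end{equation*}
So Lemma \ref{lem: AS} excludes $\dim S=2$.
By density, $w(v)$ is a nonzero multiple of $v$ for every $v\in j(M')$.

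It follows that the $1$-form $\eta=(v,dv)$ is a multiple of $d\Phi$, and therefore $\eta\wedge d\eta=0$ on $j(M')$.
However, $d\eta$ is a symplectic form in dimension $2g\geq4$, so $\eta\wedge d\eta\neq0$ away from the origin. This is a contradiction.
\end{proof}

\subsection{A Poincar\'e inequality}\label{ssec: Poincare}

For a real-valued Lipschitz function $w$ on an open subset of $U$ we put
\begin{equation*}
\mathbf{e}(w)=\frac{i}{2\pi}\,\partial w\wedge\bar\partial w\wedge\Theta\ \geq0.
\end{equation*}
We fix a point $x_0\in N$ and holomorphic coordinates centered at $x_0$.
Integrals of functions, and the measure $|\cdot|$ of sets, refer to the Lebesgue measure in these coordinates.

\begin{corollary}\label{cor: Poincare}
There are arbitrarily small open neighborhoods $B\Subset N$ of $x_0$, each with a constant $C$, such that
\begin{equation}\label{eqn: Poincare}
\int_B|w-w_B|^2\leq C\int_B\mathbf{e}(w)
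\end{equation}
for all Lipschitz functions $w$ defined near $\bar B$. Here $w_B$ is the mean of $w$ over $B$.
\end{corollary}

\begin{proof}
Consider the semipositive Hermitian form $\ell\mapsto i\ell\wedge\bar\ell\wedge\Theta$ on the holomorphic cotangent space at $x\in N$.
Since $c_1({\E})$ is K\"ahler on $N$, Lemma \ref{lem: Chern form} shows that $\ell$ is in its kernel if and only if
\begin{equation*}
\ell\wedge\alpha_1(v)\wedge\cdots\wedge\alpha_g(v)=0\quad\textrm{on }T_xN\quad\textrm{for all }v\in{\E}_x.
\end{equation*}
This condition is empty when $(x,v)$ is not regular, and says that $\ell$ annihilates $\Ker\varphi_{x,v}$ when $(x,v)$ is regular.
Thus the kernel is exactly the annihilator of ${\K}_x$, which has constant rank.
Hence, near $x_0$, the density of $\mathbf{e}(w)$ is at least a positive constant times $\sum_l|\xi_lw|^2$.

The map $\xi\mapsto\xi+\bar\xi$ from holomorphic to real vector fields preserves brackets.
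By Proposition \ref{prop: bracket}, the real fields attached to the $\xi_l$ and $i\xi_l$, together with their iterated brackets, span the real tangent bundle of $N$.
For real fields $X_1,\dots,X_{2k}$ with this property, Jerison \cite{Je} proved that
$\int_B|w-w_B|^2\leq C\int_B\sum_l|X_lw|^2$ on all small balls $B$ of the associated Carnot--Carath\'eodory metric.
The balls centered at $x_0$ form a basis of neighborhoods of $x_0$, and \eqref{eqn: Poincare} follows.
\end{proof}

\section{Algebraic sections}\label{sec: sections}

Let $A$ be a very ample divisor on $Y$. The goal of this section is the following estimate.

\begin{proposition}\label{prop: order}
There is a constant $C$ such that, for all $m\geq1$, every nonzero $s\in{\Halg}(U,mA)$ vanishes at $x_0$ to order at most $Cm$.
Consequently $\dim{\Halg}(U,mA)=O(m^d)$.
\end{proposition}

We fix $t\in H^0(Y,A)$ with $t(x_0)\neq0$, and a neighborhood $B$ as in Corollary \ref{cor: Poincare} such that $t$ has no zero on $\bar B$.
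Given $s$, we put
\begin{equation*}
f=s/t^m,\qquad u=\log|f|^2.
\end{equation*}
We may assume that $f$ is not constant. The constants $C_1,C_2,\dots$ below do not depend on $m$ or $s$.

\subsection{Energy between level sets}\label{ssec: energy}

\begin{lemma}\label{lem: energy}
For every $a\in{\R}$ we have
\begin{equation*}
\int_{\{a\leq u\leq a+1\}}\mathbf{e}(u)\leq C_1m.
\end{equation*}
\end{lemma}

\begin{proof}
The form $\nu_a=dd^c\log(1+e^{-a}|z|^2)$ is a probability measure on ${\C}$.
Let $U'\subset U$ be the Zariski open set where $s$, $t$ and $df$ are nonzero.
On $U'$ the function $u$ is pluriharmonic, so
\begin{equation*}
f^*\nu_a\wedge\Theta=\kappa(u-a)\,\mathbf{e}(u),\qquad\kappa(y)=\frac{e^y}{(1+e^y)^2}.
\end{equation*}
The fiber of $f\colon U'\to{\C}$ over $z$ is contained in the zero divisor of $s-zt^m$.
By Proposition \ref{prop: mass} and the semipositivity of $\Theta$, the integral of $\Theta$ over this fiber is at most $m\,\beta\cdot A$.
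Integration along the fibers gives
\begin{equation*}
\int_{U'}\kappa(u-a)\,\mathbf{e}(u)\leq m\,\beta\cdot A.
\end{equation*}
Since $\kappa\geq1/6$ on $[0,1]$, the lemma follows.
\end{proof}

Let $\mu\in{\R}$ be a median of $u$ on $B$, so that each of the sets $\{u\geq\mu\}$ and $\{u\leq\mu\}$ occupies at least half of $B$.

\begin{lemma}\label{lem: tail}
For every $T\geq1$ we have
\begin{equation*}
\bigl|\{x\in B\mid |u(x)-\mu|\geq T\}\bigr|\leq C_2\,m/T.
\end{equation*}
\end{lemma}

\begin{proof}
The function $w=\min(\max(u-\mu,0),T)$ is Lipschitz near $\bar B$.
By Lemma \ref{lem: energy} we have $\int_B\mathbf{e}(w)\leq2C_1mT$.
Since $w$ vanishes on half of $B$, we have $|B|w_B^2\leq2\int_B|w-w_B|^2$, and so $\int_Bw^2\leq3\int_B|w-w_B|^2$.
Now \eqref{eqn: Poincare} shows that
\begin{equation*}
T^2\,\bigl|B\cap\{u\geq\mu+T\}\bigr|\leq\int_Bw^2\leq C_3\,mT.
\end{equation*}
The same argument applies to $\mu-u$.
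\end{proof}

\subsection{Proof of Proposition \ref{prop: order}}\label{ssec: order}

Let $B_r$ denote the coordinate ball of radius $r$ around $x_0$, and fix $r$ with $B_{3r}\subset B$.
The function $w=\max(u-\mu,0)/m$ is continuous, nonnegative and subharmonic.
By Lemma \ref{lem: tail}, we have $|B\cap\{w\geq\tau\}|\leq C_2/\tau$ for $\tau\geq1$. Hence $\int_Bw^{1/2}\leq C_4$.
The local maximum principle for subharmonic functions is valid for every positive exponent
(\cite[Theorem 9.20]{GT}, applied to mollifications of $w$). It gives
\begin{equation*}
\sup_{B_r}w\leq C_5\Bigl(\int_{B_{2r}}w^{1/2}\Bigr)^2\leq C_6.
\end{equation*}
Thus $u\leq\mu+C_6m$ on $B_r$.

If $f$ vanishes to order $n$ at $x_0$, the Schwarz lemma implies
\begin{equation*}
u\leq\mu-T\quad\textrm{on }B_{r/2},\qquad\textrm{where }T=n\log4-C_6m.
\end{equation*}
By Lemma \ref{lem: tail}, either $T<1$ or $|B_{r/2}|\leq C_2m/T$. In both cases $n\leq C_7m$.
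Therefore ${\Halg}(U,mA)$ injects into the space of jets of order $\lfloor C_7m\rfloor$ at $x_0$, which has dimension $O(m^d)$.
\qed

\section{Pseudoconcavity}\label{sec: concave}

In this section we prove Theorem \ref{thm: criterion}, and then Theorem \ref{thm: main}.
Until \S \ref{ssec: proof main}, $Y$ is any smooth connected projective variety of dimension $d\geq2$,
$D=D_1+\cdots+D_n$ is a nonzero SNC divisor, and $U=Y-D$.

\subsection{Pseudoconcave manifolds}\label{ssec: Andreotti}

A connected complex manifold is \textit{pseudoconcave} if it contains a nonempty relatively compact open set $\Omega$ with the following property.
Each $x\in\partial\Omega$ has arbitrarily small neighborhoods $N$ such that $x$ is an interior point of
\begin{equation}\label{eqn: hull}
\Bigl\{\,y\in N \Bigm| |f(y)|\leq\sup_{N\cap\Omega}|f|\ \textrm{ for all }f\in\mathcal{O}(N)\,\Bigr\}.
\end{equation}
In particular, compact manifolds are pseudoconcave.
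On a pseudoconcave manifold of dimension $d$ the following hold (\cite{An}; see also \cite[\S 3.4]{MM}).
\begin{enumerate}
\item[(a)] The holomorphic sections of a vector bundle form a finite-dimensional space.
\item[(b)] For a line bundle $L$ we have $\dim H^0(L^{\otimes m})=O(m^d)$.
\item[(c)] Any $d+1$ meromorphic functions are algebraically dependent.
\end{enumerate}

\subsection{A numerical criterion}\label{ssec: numerical}

By a \textit{test class on $D_i$} we mean a curve class $D_i\cdot L_1\cdots L_{d-2}$ with $L_1,\dots,L_{d-2}$ ample on $Y$.
For $d=2$ this is just $D_i$. It is important below that the $L_k$ may depend on $i$.

\begin{lemma}\label{lem: concave}
Let $F=\sum_jb_jD_j$ with all $b_j>0$.
Suppose that for each $i$ there is a test class on $D_i$ on which $F$ has negative degree.
Then $U$ is pseudoconcave.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ so small that, for each $i$, the divisor $F_i=F-\varepsilon D_i$ has positive coefficients and
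has negative degree on the given test class on $D_i$.
Let $s_j$ be the canonical section of $\mathcal{O}(D_j)$, choose a smooth metric with $|s_j|\leq1$, and put $\rho_j=-\log|s_j|^2$.
The form $dd^c(\sum_jb_j\rho_j-\varepsilon\rho_i)$ on $U$ extends to a smooth form $\theta_i$ on $Y$ in the class $c_1(F_i)$.

We first modify $\theta_i$ so that it has two negative eigenvalues along $D_i$.
(For the first step compare \cite{Ya}.)
Let $\Psi$ be the restriction to $D_i$ of a product of $d-2$ K\"ahler forms representing the test class.
The operator $h\mapsto dd^ch\wedge\Psi$ on $D_i$ is elliptic and formally self-adjoint, and its kernel consists of the constants.
Since $\int_{D_i}\theta_i\wedge\Psi<0$, there is a smooth function $h$ with $(\theta_i+dd^ch)\wedge\Psi<0$ everywhere on $D_i$.
We extend $h$ to $Y$. At every point of $D_i$, the form $\theta_i+dd^ch$ is then negative on some vector tangent to $D_i$.
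Along $D_i$, the form $dd^c|s_i|^2$ is semipositive with kernel $TD_i$.
Hence, if we put $h_i=h-R|s_i|^2$ with $R$ large, then $\theta_i+dd^ch_i$ has at least two negative eigenvalues at each point of a neighborhood $N_i$ of $D_i$.

Now define functions on $U$ by
\begin{equation*}
W_i=\sum_jb_j\rho_j-\varepsilon\rho_i+h_i,\qquad W=\min_iW_i.
\end{equation*}
Then $W$ is a continuous exhaustion function.
If $W(x)=W_i(x)$, then $\rho_i(x)\geq\max_j\rho_j(x)-C$ for a constant $C$.
So we can choose $T$ such that $\Omega=\{W<T\}$ is nonempty and such that $W(x)=W_i(x)=T$ implies $x\in N_i$.

Let $x\in\partial\Omega$, and choose $i$ with $W_i(x)=T$.
In coordinates centered at $x$, take a plane on which $dd^cW_i$ is negative-definite at $x$.
On this plane, near $0$, Taylor's formula gives
\begin{equation*}
W_i(z)\leq T+{\rm Re}\,Q(z)-c|z|^2
\end{equation*}
with $c>0$ and a holomorphic polynomial $Q$ vanishing at $0$.
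The zero set of $Q$ contains a curve through $0$.
Hence in any small neighborhood $N$ of $x$ there is a closed holomorphic disc centered at $x$ whose boundary lies in $\{W_i<T\}\subset\Omega$.
Small translates of this disc still lie in $N$ and have boundary in $\Omega$.
By the maximum principle their centers, which fill a neighborhood of $x$, belong to \eqref{eqn: hull}.
\end{proof}

\begin{proposition}\label{prop: alternative}
If $U$ is not pseudoconcave, there is a nonzero effective ${\R}$-divisor $P$ supported on $D$ such that
\begin{equation}\label{eqn: P}
P\cdot D_i\cdot L_1\cdots L_{d-2}\geq0
\end{equation}
for all $i$ and all nef divisors $L_1,\dots,L_{d-2}$.
\end{proposition}

\begin{proof}
Let $\mathcal{C}\subset{\R}^n$ be the convex cone generated by the vectors $(C\cdot D_j)_j$,
where $C$ runs over the test classes on all components of $D$.
We claim that $\mathcal{C}$ does not meet the open negative orthant.

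Otherwise there are nonnegative combinations $C_i$ of test classes on $D_i$ such that
the matrix $M=(C_i\cdot D_j)_{i,j}$ has negative column sums.
Its off-diagonal entries are nonnegative.
For small $\tau>0$, the matrix $Q={\rm id}+\tau M$ thus has nonnegative entries and column sums $<1$.
Let $\mathbf{1}$ be the column vector with all entries $1$.
The series $b=\sum_{k\geq0}Q^k\mathbf{1}$ converges, has positive entries, and satisfies $\tau Mb=-\mathbf{1}$.
Thus $\sum_jb_jD_j$ has negative degree on each $C_i$, and hence on some test class on each $D_i$.
By Lemma \ref{lem: concave}, this contradicts our assumption.

By the separation theorem, there is a nonzero vector $(p_j)$ with $p_j\geq0$ which pairs nonnegatively with $\mathcal{C}$.
Then $P=\sum_jp_jD_j$ satisfies \eqref{eqn: P} for ample $L_k$, and by continuity for nef $L_k$.
\end{proof}

\subsection{Change of compactification}\label{ssec: Fujita}

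We will apply Proposition \ref{prop: alternative} not to $Y$ but to a blow-up.
By a \textit{model} we mean a birational morphism $\pi\colon Y'\to Y$ from a smooth projective variety
which is an isomorphism over $U$ and such that $D'=Y'-U$ is an SNC divisor.
We fix a very ample divisor $A$ on $Y$, and write $A$ also for $\pi^*A$.

\begin{lemma}\label{lem: negativity}
Let $Y'$ be a model, and let $P$ be an effective ${\R}$-divisor supported on $D'$ which satisfies \eqref{eqn: P} on $Y'$. Then
\begin{equation*}
P\leq(P\cdot A^{d-1})\,\pi^*D.
\end{equation*}
\end{lemma}

\begin{proof}
Since $D_j\cdot A^{d-1}\geq1$, the coefficients of $\pi_*P$ are at most $P\cdot A^{d-1}$.
So it suffices to show $P\leq\pi^*\pi_*P$. We follow the usual proof of the negativity lemma.

Write $P-\pi^*\pi_*P=G_+-G_-$, where $G_\pm$ are effective $\pi$-exceptional divisors without common component.
Suppose $G_+\neq0$, and let $k\leq d-2$ be the dimension of its image in $Y$.
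Let $L$ be very ample on $Y'$.
Intersecting $k$ general members of $|A|$ and $d-2-k$ general members of $|L|$, we obtain a smooth surface $S\subset Y'$ on which $\pi$ is generically finite.
The divisor $G_+|_S$ is nonzero and is contracted to points by $\pi$.
Hence $G_+^2\cdot S<0$ and $\pi^*\pi_*P\cdot G_+\cdot S=0$.
Since $G_-\cdot G_+\cdot S\geq0$, we get
\begin{equation*}
P\cdot G_+\cdot A^k\cdot L^{d-2-k}<0.
\end{equation*}
As $G_+$ is supported on $D'$, this contradicts \eqref{eqn: P}.
\end{proof}

The next lemma is a variant of the orthogonality estimate in \cite[\S 4]{BDPP}.
We use two standard facts on volumes of divisors.
By Fujita's approximation theorem \cite[Theorem 11.4.11]{La}, the volume of a big divisor $L$ is $\limsup_m M_m^d/m^d$,
where $M_m$ is the free part of $|mL|$ on a resolution of its base ideal.
By Siu's inequality \cite[Theorem 2.2.15]{La}, we have $\vol(L-L')\geq L^d-d\,L^{d-1}\cdot L'$ for nef ${\Q}$-divisors $L$, $L'$.

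\begin{lemma}\label{lem: orthogonal}
Assume \eqref{eqn: growth}.
Then there are a model $Y'$ and an effective ${\Q}$-divisor $E$ supported on $D'$ such that $H=A+E$ is nef and
\begin{equation*}
H^{d-1}\cdot\pi^*D<1.
\end{equation*}
\end{lemma}

\begin{proof}
For every integer $k\geq0$, the space $H^0(Y,m(A+kD))$ is contained in ${\Halg}(U,mA)$. Therefore
\begin{equation*}
v=\sup_k\,\vol(A+kD)<\infty.
\end{equation*}
Since $A$ is base point free, the base ideal of $|m(A+kD)|$ contains $\mathcal{O}(-mkD)$.
It can thus be resolved on a model $Y'$, and the free part has the form $mH$ with
\begin{equation*}
H=A+E,\qquad 0\leq E\leq k\,\pi^*D.
\end{equation*}
By Fujita's theorem, $H^d$ is arbitrarily close to $v$ for suitable $k$ and $m$.
Since $H$ and $A$ are nef and $E$ is effective, we have
\begin{equation}\label{eqn: mixed}
H^{d-l}\cdot A^l\leq H^d\leq v\qquad(0\leq l\leq d).
\end{equation}

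Fix an integer $c$ such that $cA+D$ and $cA-D$ are ample on $Y$, and put $L=\pi^*(cA+D)$.
Then $L$ and $2cA-L$ are nef. For rational $0<\delta\leq1$, Siu's inequality gives
\begin{align*}
v\ \geq\ \vol(H+\delta\,\pi^*D)
&\geq(H+\delta L)^d-d\,\delta c\,(H+\delta L)^{d-1}\cdot A\\
&\geq H^d+d\,\delta\,H^{d-1}\cdot\pi^*D-C\delta^2.
\end{align*}
By \eqref{eqn: mixed}, the constant $C$ can be taken to depend only on $d$, $c$ and $v$.
We choose $\delta$ with $C\delta<1$, and then $H$ with $H^d>v-\delta$.
This yields $d\,H^{d-1}\cdot\pi^*D<2\leq d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: criterion}}\label{ssec: proof criterion}

We may assume $D\neq0$. The necessity of \eqref{eqn: growth} is (b) in \S \ref{ssec: Andreotti}.

Conversely, assume \eqref{eqn: growth}, and take $Y'$ and $H=A+E$ as in Lemma \ref{lem: orthogonal}.
Suppose that $U$ is not pseudoconcave. Let $P$ be the divisor on $Y'$ provided by Proposition \ref{prop: alternative}.
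By Lemma \ref{lem: negativity} we have $P\cdot A^{d-1}>0$, and after rescaling $P$ we may assume
\begin{equation*}
P\cdot A^{d-1}=1,\qquad P\leq\pi^*D.
\end{equation*}
Since $H$ is nef, we obtain $P\cdot H^{d-1}\leq\pi^*D\cdot H^{d-1}<1$.
On the other hand, \eqref{eqn: P} shows that
\begin{equation*}
P\cdot H^{d-1}-P\cdot A^{d-1}=\sum_{l=0}^{d-2}P\cdot E\cdot H^l\cdot A^{d-2-l}\ \geq0.
\end{equation*}
This is a contradiction.
\qed

\subsection{Proof of Theorem \ref{thm: main} and Corollary \ref{cor: Koecher}}\label{ssec: proof main}

Let $U$ be as in Theorem \ref{thm: main}, and let $Y$ be the compactification chosen in \S \ref{ssec: boundary}.
Proposition \ref{prop: order} gives \eqref{eqn: growth}, so $U$ is pseudoconcave by Theorem \ref{thm: criterion}.
This proves Theorem \ref{thm: main}.

The corollary follows by standard arguments.
Let $f$ be a meromorphic function on $U$. By (c) in \S \ref{ssec: Andreotti}, it is algebraic over the field of rational functions.
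Hence its graph is an analytic irreducible component of an algebraic hypersurface in $U\times\mathbb{P}^1$.
Such a component is algebraic, so $f$ is rational. This proves (1).

The coordinates of a holomorphic section of an algebraic vector bundle with respect to a rational frame are meromorphic, and hence rational.
A rational section which is holomorphic is regular. Together with (a), this proves the first assertion of (2).
The ring $\mathcal{O}(U)$ is then an integral domain of finite dimension over ${\C}$, so it equals ${\C}$.
Finally, (3) follows by applying (1) to ratios of homogeneous coordinates.
\qed

\section{Stein subvarieties}\label{sec: Stein}

In this section we prove Theorem \ref{thm: Stein}.
We exhaust $X$ by compact sets, each of which contains an analytic germ of codimension $\leq g$ through every one of its points.
The construction uses the submodularity of covolumes, as in the reduction theory of Stuhler and Grayson (see \cite{Gy}).

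\subsection{An exhaustion function}\label{ssec: exhaustion}

A point $x\in{\D}$ defines the Hodge norm $|\cdot|_x$ on ${\R}^{2g}$, which satisfies $|(e,e')|\leq|e|_x|e'|_x$.
For a subspace $I\subset{\Q}^{2g}$, let $\ell_I(x)$ be the logarithm of the covolume of $I\cap{\Z}^{2g}$ in $I\otimes{\R}$ for this norm, with $\ell_0=0$.
Then
\begin{equation}\label{eqn: submodular}
\ell_{I\cap J}+\ell_{I+J}\leq\ell_I+\ell_J.
\end{equation}
We define
\begin{equation*}
\psi(x)=\min_{I\neq0}\ \frac{\ell_I(x)-(\dim I)^2}{\dim I}.
\end{equation*}
Locally on ${\D}$ only finitely many $I$ compete for the minimum. Hence $\psi$ is continuous, and it descends to $X$.
Every nonzero $e\in{\Z}^{2g}$ satisfies
\begin{equation}\label{eqn: shortest}
|e|_x\geq\exp(\psi(x)).
\end{equation}
By Mahler's criterion, the sets $X_T=\{\psi\geq-T\}\subset X$ are compact.

\begin{lemma}\label{lem: chain}
There is a constant $T_0$ such that, if $\psi(x)\leq-T_0$, the subspaces attaining the minimum at $x$ are isotropic and form a chain.
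In particular there are at most $g$ of them.
\end{lemma}

\begin{proof}
Let $I$ and $J$ attain the minimum, with dimensions $k\leq l$. Put $a=\dim(I\cap J)$ and $b=\dim(I+J)$, so that $a+b=k+l$.
We have $\ell_K(x)\geq\psi(x)\dim K+(\dim K)^2$ for every $K$, with equality for $K=I,J$.
Then \eqref{eqn: submodular} gives $a^2+b^2\leq k^2+l^2$. This forces $a=k$, that is, $I\subset J$.

By Minkowski's second theorem, the product of the $k$ successive minima of $I\cap{\Z}^{2g}$ is at most $C\exp(k\psi(x))$, where $C$ depends only on $g$.
By \eqref{eqn: shortest}, each of them is at most $C\exp(\psi(x))$. This is $<1$ if $T_0$ is large.
Thus $I$ is spanned by integral vectors of norm $<1$. Their pairings are integers of absolute value $<1$, so $I$ is isotropic.
\end{proof}

\begin{proposition}\label{prop: germ}
Let $T\geq T_0$. Through every point of $X_T$ there passes a germ of complex submanifold of $X$ of codimension $\leq g$ which is contained in $X_T$.
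\end{proposition}

\begin{proof}
We work at a point $x\in{\D}$, and may assume $\psi(x)=-T$.
Let $I_1\subset\cdots\subset I_r$ be the chain in Lemma \ref{lem: chain}.
Choose a symplectic basis of ${\Z}^{2g}$ whose first $g$ vectors span a Lagrangian subspace $I_0$, such that each $I_k$ is spanned by an initial segment of the basis.
In the corresponding realization of ${\D}$ as the space of symmetric matrices $Z$ with ${\rm Im}\,Z>0$,
the Gram matrix of the Hodge norm on $I_0$ is $({\rm Im}\,Z)^{-1}$.

Write ${\rm Im}\,Z$ in blocks $y_{11},y_{12},y_{21},y_{22}$, with $y_{11}$ of size $\dim I_k$. Then
\begin{equation*}
\ell_{I_k}(Z)=-\tfrac12\log\det(y_{11}-y_{12}y_{22}^{-1}y_{21}).
\end{equation*}
The Schur complement is a concave function of a positive-definite matrix, and $\log\det$ is concave and increasing.
Hence $\ell_{I_k}$ is a convex function of ${\rm Im}\,Z$.
If $Z_x$ is the matrix of $x$, there is therefore a complex linear form $f_k$ such that
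\begin{equation*}
\ell_{I_k}(Z)\geq\ell_{I_k}(Z_x)+{\rm Im}\,f_k(Z-Z_x).
\end{equation*}
On the affine subspace defined by the $r\leq g$ equations $f_k(Z-Z_x)=0$, we have $\ell_{I_k}\geq\ell_{I_k}(Z_x)$ for all $k$.
The other subspaces $I$ do not attain the minimum near $x$. Thus $\psi\geq-T$ on this affine subspace near $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: Stein}}\label{ssec: proof Stein}

Let $V\subset X$ be a closed irreducible analytic subvariety which is Stein or quasi-affine.
In both cases there is a holomorphic map $\Phi\colon V\to{\C}^N$ with discrete fibers.
Choose $T\geq T_0$ such that the compact set $V\cap X_T$ is nonempty, and let $x$ be a point of it where $|\Phi|$ is maximal.

Suppose $\dim V>g$. By Proposition \ref{prop: germ}, the set $V\cap X_T$ contains an irreducible analytic germ of positive dimension through $x$.
On this germ $|\Phi|$ attains its maximum at $x$, so $\Phi$ is constant on it. This contradicts the discreteness of the fibers.
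Hence $\dim V\leq g$.

On the other hand, the locus of products of $g$ elliptic curves in ${\D}/{\rm Sp}(2g,{\Z})$ is the image of ${\C}^g$ under a finite morphism.
So it is a closed affine subvariety of dimension $g$, and the same holds for its inverse image in $X$.
\qed

\begin{example}\label{ex: g=2}
Let $g=2$, and let $\chi_{10}$ and $\chi_{12}$ be Igusa's cusp forms \cite{Ig}.
The form $\chi_{10}$ vanishes exactly on the locus of products of elliptic curves, and $\chi_{12}$ has no zero on that locus.
For $c\neq0$, the surface $\{\chi_{10}^6=c\chi_{12}^5\}$ is therefore closed in $X$ and contained in the affine open set $\{\chi_{10}\neq0\}$.
So it is affine. For suitable $c$ it passes through a Hodge generic point.
A resolution of the component through this point has dimension $g$ and carries nonconstant holomorphic functions.
Thus the condition $\dim U>g$ in Theorem \ref{thm: main} cannot be weakened when $g=2$.
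\end{example}

\end{document}
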